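\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{open}[thm]{Open problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\PP{\mathcal{P}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\WW{\mathcal{W}}
\DeclareMathOperator{\cl}{cl}

\title{Conflict-Free Vertex Guarding of Polygons with Holes\\ Takes $n^{1/3+o(1)}$ Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the vertex-to-point conflict-free chromatic guarding problem, colored guards are placed on the vertices of a polygon so that every point of the polygon sees some color exactly once.
For simple polygons, polylogarithmically many colors are known to be enough.
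We determine the worst case for polygons with holes, up to a polylogarithmic factor.

We first construct $n$-vertex polygons with triangular holes which require $\Omega(n^{1/3})$ colors.
Then, we prove that $O(n^{1/3}\log^{4/3}n)$ colors suffice for every $n$-vertex polygon with holes, and that such a guarding can be found in expected polynomial time.
No general position assumption is needed.
\end{abstract}

\section{Introduction}

Consider a robot which finds its way through a building by listening to transmitters mounted on the corners of the walls.
Wherever the robot stands, it needs a transmitter in sight whose frequency is used by no other transmitter in sight.
The expensive resource is the number of frequencies.
If we model the building by a polygon and the frequencies by colors, then we obtain the \emph{vertex-to-point conflict-free chromatic guarding} problem.

\c{C}a\u{g}{\i}r{\i}c{\i}, Ghosh, Hlin\v{e}n\'y and Roy \cite{CGHR,Thesis} studied this problem on funnels, on weak visibility polygons, and finally on all simple polygons, for which they proved that $O(\log^2 n)$ colors suffice.
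A floor plan with pillars or free-standing walls, however, is a polygon with holes.
In this paper, we show that holes make the problem exponentially more expensive, and we find the exact exponent.

\subsection{Summary of the results}

\begin{itemize}
\item We construct $n$-vertex polygons with holes on which every vertex-to-point conflict-free chromatic guarding uses $\Omega(n^{1/3})$ colors (Theorem~\ref{thm:lower}).
\item We describe a randomized polynomial-time algorithm which guards every $n$-vertex polygon with holes using $O(n^{1/3}\log^{4/3}n)$ colors (Theorem~\ref{thm:upper} and Algorithm~\ref{alg:main}).
\end{itemize}

In the lower bound, an observer sees five vertices of a small room and looks out through two narrow slits.
By moving inside the room, the observer aims the slits independently.
One slit shows three vertices of another room, and the other shows two.
The exponent $1/3$ comes from the group of three.

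The upper bound shows that no polygon does substantially better than these rooms.
Observers who see many vertices are easy to serve by a random coloring.
We split the remaining observers into $O(\log n)$ homogeneous families (Section~\ref{sec:homogeneous}).
In such a family, the sets of visible vertices vary in a very restricted way (Section~\ref{sec:geometry}).
This allows us to prevent all conflicts by forbidding a sparse set of color coincidences (Section~\ref{sec:upper}).

\subsection{Related work}

Conflict-free colorings were introduced by Even, Lotker, Ron and Smorodinsky \cite{ELRS}.
Erickson and LaValle \cite{EL} proposed the strong chromatic art gallery problem, in which all the guards seen from a point have distinct colors.
Fekete, Friedrichs and Hemmer \cite{FFH} proved hardness results for that problem, also for polygons with holes.

The conflict-free version is due to B\"artschi and Suri \cite{BS}.
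When guards may stand anywhere in a simple polygon, they obtained $O(\log^2 n)$ colors.
B\"artschi et al.\ \cite{BGMTW} improved this to $O(\log n)$, and Hoffmann et al.\ \cite{HKSVW} gave a lower bound of $\Omega(\log\log n/\log\log\log n)$.
With vertex guards, already funnels may need $\Omega(\log n)$ colors \cite{BGMTW}.
The work closest to ours is the $O(\log^2 n)$ bound for vertex guards in simple polygons \cite{CGHR,Thesis}.
For vertex guards in polygons with holes, we know of no earlier superlogarithmic lower bound and of no sublinear upper bound.

If the observers are also restricted to the vertices, then $O(\log^2 n)$ colors suffice even with holes, by a theorem of Pach and Tardos on closed neighborhoods in graphs \cite{PT}.
The same paper uses the local lemma to color hypergraphs with large edges, and our treatment of observers who see many vertices follows that idea.
For the other observers we use the delta-system method of F\"uredi \cite{Fur}.

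\section{Preliminaries}

\subsection{Polygons, views and guarding}

A \emph{polygon with holes} $\PP$ is a closed region obtained from a simple polygon by removing the interiors of pairwise disjoint simple polygons lying in its interior.
We denote the set of all vertices, including those of the holes, by $V$, and we let $n=|V|$.
Two points \emph{see} each other if the segment between them lies in $\PP$.
We refer to \cite{BCKO} for triangulations and vertical decompositions.

The \emph{view} of a point $p\in\PP$ is the set of vertices seen by $p$.
It contains the three vertices of a triangle containing $p$ in any triangulation of $\PP$.
The view is constant on every face, of any dimension, of the arrangement of the lines through pairs of vertices.
Hence there are $O(n^4)$ views, and they can be listed in polynomial time.

\begin{dfn}
A \emph{vertex-to-point conflict-free chromatic guarding} of $\PP$ is a coloring of a subset of $V$ such that in every view some color appears exactly once.
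\end{dfn}

Thus, as in \cite{CGHR,Thesis}, a vertex carries at most one guard.

\subsection{The local lemma}

We use the following standard form of the Lov\'asz Local Lemma.

\begin{lem}[\cite{ErLo,MT}]\label{lem:lll}
Consider finitely many events, each determined by a subset of a finite set of independent random variables.
Suppose that for every event, the probabilities of the events sharing a variable with it, itself included, sum to at most $1/4$.
Then some outcome avoids all the events.
It can be found by resampling, in an expected number of steps linear in the number of events.
\end{lem}

\section{Lower bound for vertex-to-point conflict-free guarding}\label{sec:lower}

In this section, we prove the following.

\begin{thm}\label{thm:lower}
Let $n\ge12$ and $N=\lfloor (n-3)/9\rfloor$.
There is a polygon with $n$ vertices and $3N$ triangular holes on which every vertex-to-point conflict-free chromatic guarding uses more than $N^{1/3}-2$ colors.
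\end{thm}

The polygon consists of $N$ gadgets placed around the origin $O$ at rapidly growing scales.
The \emph{direction} of a point means its direction from $O$.
For $j=1,\dots,N+1$, let
\[
u_j=\Bigl(-\frac{j}{N+2},\,1\Bigr),\qquad w_j=\Bigl(1,\,-\frac{j}{N+2}\Bigr).
\]
We call these directions \emph{special}.
They lie in an open half-plane, in the counterclockwise order $w_{N+1},\dots,w_1,u_1,\dots,u_{N+1}$.

\subsection{The gadget}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85]
\coordinate (O) at (0,0);
\coordinate (B) at (0,5);
\coordinate (C) at (6,0);
\coordinate (A1) at (0.6,1.08);
\coordinate (C1) at (5.4,0.12);
\coordinate (B1) at (0.6,4.5);
\coordinate (D) at (-0.45,0.3);
\coordinate (p) at (1.6,1.6);
\fill[blue!25] (p)--(-0.4,5.85)--(0.13,5.86)--cycle;
\fill[blue!25] (p)--(7.11,-0.55)--(7.19,-0.43)--cycle;
\foreach \x in {A1,B1,B,C,C1} \draw[red,dashed] (O)--(\x);
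\draw[dotted,thick] (p)--(-0.42,0.55);
\draw[ultra thick] (B)--(D) (B1)--(C) (A1)--(C1);
\foreach \x in {O,p,A1,B1,B,C,C1,D} \fill (\x) circle (2.2pt);
\node[below] at (O) {$O$};
\node[left] at (B) {$B$};
\node[right] at (B1) {$B'$};
\node[above right] at (C) {$C$};
\node[below left] at (5.4,0) {$C'$};
\node[below right] at (A1) {$A'$};
\node[left] at (D) {$D$};
\node[above right] at (p) {$p_{lm}$};
\node[above] at (-0.15,5.85) {$u_l$};
\node[right] at (7.2,-0.5) {$w_m$};
\end{tikzpicture}
\caption{A gadget, not to scale. The bold segments stand for thin triangular holes. The two escape cones of $p_{lm}$ are shaded. The smaller gadgets lie near $O$ and look along the dashed lines.}
\label{fig:gadget}
\end{figure}

We describe gadget $k$, where $1\le k\le N$; see Figure~\ref{fig:gadget}.
Let $B=u_k$ and $C=w_k$.
For $l,m\in\{k+1,\dots,N\}$, the line through $B$ with direction $u_l$ and the line through $C$ with direction $w_m$ both enter the triangle $OBC$.
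So they cross at an interior point $p^0_{lm}$ of it.
Choose a point $A$ on the open segment $OB$, so close to $O$ that all the points $p^0_{lm}$ are interior to the triangle $ABC$.

Next, choose a point $D$ near the midpoint of $OA$, on the side of the line $OB$ opposite to $C$.
We take it near enough that the following hold.
The direction of $D$ is strictly between $u_k$ and $u_{k+1}$.
Every ray from a point $p^0_{lm}$ through $A$ hits the interior of the segment $BD$.
Every segment $p^0_{lm}D$ crosses the interior of $AC$.
On each of the open segments $BD$, $BC$ and $AC$, fix a \emph{reference point} whose direction is not special.

For a small $\delta>0$, let
\[
A'=A+\delta(C-A),\qquad B'=B+\delta(C-B),\qquad C'=C+\delta(A-C).
\]
The segments $BD$, $B'C$ and $A'C'$ are pairwise disjoint.
Let $p_{lm}$ be the intersection of the line with direction $u_l$ through the midpoint of $BB'$ and the line with direction $w_m$ through the midpoint of $CC'$.
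It tends to $p^0_{lm}$ as $\delta\to0$.

Finally, we turn each of the three segments into a thin triangular hole.
The third vertex is placed on the ray from $O$ through the reference point, very close to that point, and on the side of the segment opposite to the points $p_{lm}$.
We call $A',B',B,C',C$ the \emph{main vertices}.
The directions of the other four vertices are not special and do not depend on $\delta$.

\begin{lem}\label{lem:gadget}
Consider gadget $k$ alone in the plane.
If $\delta$ is small enough and the holes are thin enough, then the following hold.
\begin{enumerate}[(a)]
\item Each $p_{lm}$ sees the five main vertices, no other vertex, and no point near $O$.
\item The rays from $p_{lm}$ which enter no hole form two \emph{escape cones}. Their interiors contain the directions $u_l$ and $w_m$, respectively, and their angles tend to $0$ with $\delta$.
\item The segment from $O$ to a main vertex meets the gadget only in that vertex. As $\delta\to0$, the directions of $A',B',B$ tend to $u_k$, and those of $C',C$ tend to $w_k$.
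\end{enumerate}
\end{lem}

\begin{proof}
We first consider the three segments.
They avoid the interior of the triangle $ABC$, which contains $p_{lm}$, and the main vertices lie on its boundary.
The rays from $p_{lm}$ between $B$ and $A'$ hit $BD$.
Hence the only escaping rays pass between $B$ and $B'$, or between $C$ and $C'$.
Both $D$ and a neighborhood of $O$ are hidden behind $A'C'$.
Each hole lies in the shadow of its segment, so (a) and (b) follow.

The directions of $C,C',A',B',B,D$ are distinct and appear in this counterclockwise order.
Moreover, $A'$ and $C'$ lie in front of $B'C$ as seen from $O$.
This gives (c) for the segments, and it remains true for thin holes.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:lower}}

Fix a convex polygon $\Gamma$ with $n-9N\ge3$ vertices, having $O$ in its interior and no vertex in a special direction.
Choose $\varepsilon>0$ so that every special direction makes an angle larger than $2\varepsilon$ with every other special direction, with the direction of every non-main gadget vertex, and with the direction of every vertex of $\Gamma$.

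Using Lemma~\ref{lem:gadget}, we choose the parameter $\delta$ for the gadgets $k=1,2,\dots,N$ in this order, so that the following hold.
\begin{itemize}
\item All directions in an escape cone of gadget $k$ are within $\varepsilon$ of its special direction.
\item The directions of $A',B',B$ in gadget $k$ are within $\varepsilon$ of $u_k$, and are interior to every escape cone of an earlier gadget which contains $u_k$.
The same holds for $C',C$ and $w_k$.
\end{itemize}
Scale gadget $k$ by $\lambda^k$ and $\Gamma$ by $\lambda^{N+1}$, with center $O$.
For a large $\lambda$, this gives a polygon with $n$ vertices and $3N$ holes.

Let $p=\lambda^kp_{lm}$ be an observer in gadget $k$.
We claim that for a large $\lambda$, the view of $p$ consists of exactly ten vertices: the main vertices of gadget $k$, the vertices $A',B',B$ of gadget $l$, and the vertices $C',C$ of gadget $m$.

By Lemma~\ref{lem:gadget}(a), the earlier gadgets are hidden from $p$, and in gadget $k$ exactly the main vertices are visible.
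A vertex $\lambda^jx$ with $j>k$ can be seen only through an escape cone.
The direction from $p$ to this vertex tends to the direction of $x$ as $\lambda\to\infty$.
By the choice of $\varepsilon$, the vertices of this form in the two cones are exactly the five listed ones.

Let $\lambda^jx$ be one of these five, and consider the segment from $p$ to it.
For $k<i<j$, this segment scaled by $\lambda^{-i}$ converges on bounded sets to the ray from $O$ through $x$.
The ray misses gadget $i$, whose directions lie between $w_i$ and the direction of its vertex $D$.
Scaled by $\lambda^{-j}$, the segment converges to $Ox$, so gadget $j$ does not block it by Lemma~\ref{lem:gadget}(c).
The later gadgets and the outer boundary are too far away.
This proves the claim.

Now consider a guarding with $\kappa$ colors, and treat ``no guard'' as one more color.
Each gadget has a triple of colors on $(A',B',B)$ and a pair of colors on $(C',C)$.
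At most $(\kappa+1)^3+(\kappa+1)^2<(\kappa+2)^3$ gadgets are the last with their triple or the last with their pair.
If $(\kappa+2)^3\le N$, then some gadget $k$ has the same triple as a gadget $l>k$ and the same pair as a gadget $m>k$.
The observer $\lambda^kp_{lm}$ sees every color an even number of times, so the guarding is not conflict-free. \hfill$\qed$

\section{Homogeneous families of views}\label{sec:homogeneous}

We now turn to the upper bound.
A view is \emph{small} if it has at most $63$ vertices, and \emph{large} otherwise.
In this section, we partition the small views into $O(\log n)$ well-behaved families.

\subsection{Removing degeneracies}

A finite set of interior points of a polygon is \emph{generic} if the coordinates of these points and of all the vertices are algebraically independent.
A perturbation of a degenerate polygon may destroy views, but we can always keep a constant fraction of the small ones.

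\begin{lem}\label{lem:generic}
Let $\WW$ be a set of small views of $\PP$.
The vertices of $\PP$ can be moved so that at least $|\WW|/63!$ of the sets in $\WW$ are the views of a generic set of points in the new polygon.
\end{lem}

\begin{proof}
For each $W\in\WW$, fix a point $p$ with view $W$.
In a random order of $V$, the vertices of $W$ appear by nondecreasing distance from $p$ with probability at least $1/63!$.
Fix an order for which this holds for at least $|\WW|/63!$ views, and consider one of them.

We move the vertices one at a time in this order.
Each is moved by a sufficiently small amount, strictly to the outer side of both of its edges.
Such a move enlarges the polygon, and the two old edges become interior except for their other endpoints.
Vertices outside $W$ stay invisible, since their lines of sight contain exterior points.

Suppose that $x\in W$ is about to be moved to $x'$.
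All other vertices on the original segment $px$ belong to $W$ and are nearer to $p$, so they have been moved already.
Hence either $px$ is contained in an edge ending at $x$, or it meets the current boundary only at $x$ and possibly, transversally, at $p$.
In the first case, $px'$ runs through the area added by the move.
In the second case, it is a small perturbation of $px$.
In both cases the open segment $px'$ is interior to the new polygon, and later moves preserve this.

At the end, $p$ is an interior point with view $W$, and each of its lines of sight to $W$ meets the boundary only at its far end.
This situation is stable under small perturbations of $p$ and of the vertices, so we can make the coordinates algebraically independent.
\end{proof}

\subsection{Positions and types}

Let $p$ be a generic point of a polygon $\PP$, and suppose that $p$ sees $k\le63$ vertices.
Let $\Delta(p)$ be the trapezoid, possibly a triangle, which contains $p$ in the vertical decomposition of $\PP$.
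Exactly one vertex of $\PP$ lies on the left side of $\Delta(p)$, and a vertex lies on the left sides of at most two trapezoids.

Starting from this vertex, we list the view counterclockwise around $p$ as $p[0],\dots,p[k-1]$.
The cyclically ordered set $I=\{0,\dots,k-1\}$ is the set of \emph{positions}.
For $X\subseteq I$, we write $p[X]$ for the vertices at the positions in $X$.
When $p$ is clear from the context, we identify a position with its vertex.
The \emph{marks} of $p$ are the vertices of its view together with the corners of $\Delta(p)$.
No two marks are collinear with $p$.

Two consecutive vertices $x,y$ of the view subtend an angle less than $\pi$ at $p$.
Between them, $p$ sees a triangle with apex $p$ whose base lies on a single edge $e(x,y)$.
We say that $x$ is \emph{open toward} $y$ if both edges at $x$ lie on the side of the line $px$ not containing $y$.
We use two immediate facts.
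\begin{itemize}
\item A vertex is open toward at most one of its two neighbors in the view.
\item If $x$ is open toward $y$, then $x$ lies strictly in front of $e(x,y)$. Otherwise, $x$ is an endpoint of $e(x,y)$.
\end{itemize}

For distinct vertices $v,a$ of the view, consider the ray which starts at $a$ and points away from $v$.
We say that $v$ is \emph{behind} $a$ if this ray meets the interior of $\Delta(p)$.
We say that $v$ is \emph{aligned with} $a$ if this ray meets the interior of a triangle which lies in $\PP$, contains $p$, has apex $a$, and has its base on an edge.
If two vertices were behind each other, then by convexity they would be interior to $\Delta(p)$, which is impossible.

Number the marks counterclockwise from $p[0]$.
In terms of this numbering, the \emph{type} of $p$ records:
\begin{itemize}
\item which marks are vertices and which are corners of $\Delta(p)$, and whether $\Delta(p)$ is the lowest trapezoid with $p[0]$ on its left side;
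\item the orientation of every triple among $p$ and its marks, and which pairs of marks subtend an angle less than $\pi/2$ at $p$;
\item which pairs of vertices are joined by an edge, and which pairs satisfy the relations ``open toward'', ``behind'' and ``aligned with''.
\end{itemize}
There are only constantly many types.

\subsection{Closed sets and sunflowers}

Let $\FF$ be a generic set of points of the same type and with distinct views.
We call these points \emph{members}.
The \emph{closure} $\cl(X)$ of $X\subseteq I$ is the set of positions $y$ such that any two members which agree on $X$ also agree on $y$.
A set $X$ is \emph{closed} if $\cl(X)=X$.
Intersections of closed sets are closed.
We write $\cl(x,y)$ for $\cl(\{x,y\})$, and so on.

Let $s=200$.
A \emph{sunflower with kernel} $X$ is a set of members which agree on $X$ and differ pairwise at every position outside $X$.
Unless stated otherwise, a sunflower has $s$ members.

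\begin{dfn}
The set $\FF$ is a \emph{homogeneous family} if the following hold.
\begin{enumerate}[(H1)]
\item No vertex occurs at two different positions, even in different members.
\item For every closed set $X\ne I$, every member belongs to a sunflower with kernel $X$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:partition}
The small views of $\PP$ can be partitioned into $O(\log n)$ parts, each of which is the set of views of a homogeneous family in some polygon obtained by moving the vertices of $\PP$.
\end{lem}

\begin{proof}
There are $O(n^4)$ views.
So it is enough to find, in every nonempty set of small views, one such part containing a constant fraction of the set.
Apply Lemma~\ref{lem:generic} and keep the most frequent type.
Assign a random position to each vertex, and keep the members all of whose vertices are at their assigned positions.
For some assignment, at least a $k^{-k}$ fraction is kept.
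The resulting set $\FF$ satisfies (H1).

Obtaining (H2) is F\"uredi's lemma \cite{Fur}, and we include the argument for completeness.
We use induction on the number of closed sets, which is at most $2^k$.
A set which is closed for a subfamily is closed for $\FF$.

Let $X\neq I$ be closed for $\FF$, and group the members by their vertices on $X$.
If a group contains no sunflower of size $s+k$ with kernel $X$, then delete the group.
Repeat this with the remaining members, for all such $X$, as long as possible.
Suppose that at least half of $\FF$ remains.
A member shares a vertex outside the kernel with at most $k$ members of a sunflower, so the remaining family satisfies (H2).

Otherwise, one set $X$ is responsible for deleting at least $|\FF|/2^{k+1}$ members, in groups which differ on $X$.
Take a maximal sunflower in each of these groups.
Every member of the group agrees with a member of this sunflower at a position outside $X$.
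Hence at least a $1/(k(s+k))$ fraction of the group agree at one position $y\notin X$.
Keep these members, in the groups with the position $y$ which retains the most members.
We get a constant fraction of $\FF$ for which $X$ is not closed, and we apply induction.
\end{proof}

\section{The geometry of a homogeneous family}\label{sec:geometry}

Throughout this section, $\FF$ is a homogeneous family in a polygon $\PP$.
A property recorded in the type holds for all members as soon as it holds for one.

A set of positions is \emph{local} if it is closed and contains $0$.
Members which agree on a local set lie in the same trapezoid.
A \emph{gap} of a local set $A$ is a maximal cyclic interval of positions outside $A$.
Its \emph{ends} are the positions of $A$ just before and just after it.
We show the following.
\begin{itemize}
\item Every gap behaves like a slit (Lemma~\ref{lem:sweep}).
\item A vertex in a gap, together with a vertex at or next to an end, determines the trapezoid of the observer (Lemmas~\ref{lem:room} and~\ref{lem:walk}).
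\item The trapezoid and two suitable vertices determine the whole view (Lemma~\ref{lem:two}).
\end{itemize}

\subsection{Gates and gaps}

\begin{lem}\label{lem:triangle}
Suppose that two sides of a triangle lie in $\PP$, that their common endpoint is interior to $\PP$, and that every vertex of $\PP$ in the triangle lies on the third side.
Then the triangle lies in $\PP$.
\end{lem}

\begin{proof}
An edge meeting the interior of the triangle would have to cross one of the first two sides properly.
\end{proof}

A pair $(a,b)$ of marks is a \emph{gate} of $p$ if the triangle $pab$ is oriented counterclockwise and lies in $\PP$.
Its \emph{cone} is the open angular region at $p$ between $a$ and $b$.
A vertex $z$ in the cone is \emph{exposed} if both $(a,z)$ and $(z,b)$ are gates of $p$.

\begin{lem}\label{lem:exposed}
Let $(a,b)$ be a gate of $p$, and let $z$ be a vertex in its cone which $p$ sees.
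\begin{enumerate}[(a)]
\item If $z$ lies on the segment $ab$, or if $p$ sees no vertex other than $a,b,z$ in the triangle $abz$, then $z$ is exposed.
\item Suppose that $z$ is exposed for $p$, that $(a,b)$ is also a gate of $p'$, and that $z$ lies in the cone of $p'$.
Then $p'$ sees $z$, and $z$ is exposed for $p'$.
\end{enumerate}
\end{lem}

\begin{proof}
The first case of (a) is trivial.
In the second case, suppose that the triangle $paz$ contains a vertex off the side $az$, and take one farthest from the line $az$.
By Lemma~\ref{lem:triangle}, applied to the triangle cut off by the parallel through this vertex, $p$ sees it.
It lies in the triangle $abz$, since the triangle $pab$ has vertices of $\PP$ only on $ab$.
This is a contradiction.
So the triangle $paz$ lies in $\PP$ by Lemma~\ref{lem:triangle}, and so does $pzb$.

In (b), the triangles $abz$ and $p'ab$ lie in $\PP$, and their union is convex.
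\end{proof}

For a fixed pair $(a,b)$, we write $\alpha(q)=\angle qab$ and $\beta(q)=\angle qba$.
A point $z$ beyond the line $ab$ lies in the cone of $p$ if, and only if, $\alpha(z)+\alpha(p)<\pi$ and $\beta(z)+\beta(p)<\pi$.

\begin{lem}\label{lem:sweep}
Let $A\ne I$ be local, and consider a sunflower with kernel $A$.
Call a mark \emph{common} if it is a corner of the trapezoid or its position is in $A$.
\begin{enumerate}[(a)]
\item Any two consecutive common marks form a gate of every member of the sunflower.
\item Suppose that the set $G$ of positions between consecutive common marks $a,b$ is nonempty.
Then $G$ is a gap with ends $a$ and $b$.
Both ends are open toward $G$, and every position of $G$ is behind both ends.
\item In the situation of (b), the sunflower can be ordered as $p_1,\dots,p_s$ with $\alpha$ increasing and $\beta$ decreasing.
Every vertex $v$ of $p_i[G]$ satisfies
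\begin{equation}\label{eq:sweep}
\alpha(p_i)<\pi-\alpha(v)<\alpha(p_{i+1}),\qquad \beta(p_i)<\pi-\beta(v)<\beta(p_{i-1}),
\end{equation}
as far as the indices exist.
In particular, $\alpha(p_3)+\beta(p_1)>\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
By (H1), a vertex seen by two members of the sunflower is common.
By the type, the common marks have the same cyclic order for all members.

Consecutive corners of the trapezoid form a gate of every member.
Suppose that $(a,b)$ is a gate of every member, and that a common vertex $v$ lies in its cones.
Among the vertices other than $a,b$ which a fixed member sees in the triangle $abv$, let $z$ be one closest to the line $ab$.
Then $z$ is exposed by Lemma~\ref{lem:exposed}(a), and it lies in the cones of all members.
By Lemma~\ref{lem:exposed}(b), $z$ is common, and $(a,z)$ and $(z,b)$ are gates of every member.
Repeating this step proves (a).

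Now let $a,b,G$ be as in (b).
No vertex lies on the open segment $ab$, since it would be common.
Take two members with $\beta(p')\le\beta(p)$.
Let $z$ be the vertex of $p[G]$ with the smallest $\alpha(z)$, the nearest to $a$ in case of a tie.
It is exposed and not common, so it is not in the cone of $p'$.
Since $\beta(z)+\beta(p')<\pi$, we get $\alpha(z)+\alpha(p')>\pi$, where equality is excluded by genericity.
Hence $\alpha(p)<\pi-\alpha(v)<\alpha(p')$ for all $v$ in $p[G]$.

As $\alpha(p)<\alpha(p')$, the symmetric argument gives $\beta(p')<\pi-\beta(v)<\beta(p)$ for all $v$ in $p'[G]$.
This proves \eqref{eq:sweep}.
For $v$ in $p_2[G]$ we get $\alpha(p_3)+\beta(p_1)>2\pi-\alpha(v)-\beta(v)>\pi$, which completes (c).

Let $z$ be an exposed vertex of $p_1[G]$.
The triangles $p_2ab$ and $abz$ lie in $\PP$, and by \eqref{eq:sweep} they cover an angle larger than $\pi$ at $a$.
So $a$ is a vertex of $\PP$, and it is open toward $G$ for $p_2$.
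The argument for $b$ is symmetric, and thus $G$ is a gap with ends $a,b$.
For $v$ in $p_2[G]$, the rays from $a$ and from $b$ pointing away from $v$ cross the segments $p_2p_3$ and $p_1p_2$, respectively.
So $v$ is behind both ends, which completes (b).
\end{proof}

Every gap arises as in (b).
In particular, if $y$ belongs to a local set and is not open toward its neighbor $y'$, then $y'$ belongs to that set too.
For an end $a$ of a gap, we denote by $a^+$ and $a^{++}$ the next two positions after $a$, going away from the gap.
Since $a$ is open toward the gap, every local set containing $a$ contains $a^+$.

\begin{lem}\label{lem:four}
A local set with a gap has at least four positions.
A local set with at least two gaps has at least five.
\end{lem}

\begin{proof}
Take a sunflower whose kernel is this set $A$.
Consecutive vertices of the kernel subtend an angle less than $\pi$ at every member.
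So they form a simple polygon with $|A|\ge3$ vertices, which is star-shaped around every member.
The angles of this polygon at the two ends of a gap sum to more than $\alpha(p_3)+\beta(p_1)>\pi$.
Hence it is not a triangle.
Two gaps cannot share an end, as it would be open on both sides.
So with two gaps the polygon is not a quadrilateral.
\end{proof}

\begin{lem}\label{lem:nested}
Let $v$ lie in a gap $G$ of a local set.
Then every local set $B$ containing $v$ contains both ends of $G$.
\end{lem}

\begin{proof}
Suppose that an end $a$ is not in $B$.
Walk from $a$ through $G$ toward $v$, and let $d\in G$ be the first position in $B$.
Then $d$ is an end of the gap of $B$ containing $a$.
By Lemma~\ref{lem:sweep}(b), $a$ and $d$ are behind each other, which is impossible.
\end{proof}

\subsection{Vertices which determine the trapezoid}

\begin{lem}\label{lem:room}
If $v$ lies in a gap of a local set $A$, and $a$ is an end of this gap, then $0\in\cl(v,a)$.
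\end{lem}

\begin{proof}
We first show that $v$ is aligned with $a$.
Up to symmetry, the gate of the gap is $(a,b)$.
Take a sunflower $p_1,\dots,p_s$ as in Lemma~\ref{lem:sweep}.
The common marks form a polygon $Z\subseteq\PP$.
It is star-shaped around every $p_i$, and thus around every point of the segment $p_2p_3$.

The ray from $a$ through $p_i$ leaves $Z$ through a side $dd'$, which is the same for all $i$ by the type.
So all the points $p_i$ lie in the triangle $add'$, and $\angle p_idd'+\angle p_jd'd<\pi$ for all $i,j$.
By Lemma~\ref{lem:sweep}(c), there is no position between $d$ and $d'$.
Hence $p_2$ sees a single edge $e$ in the cone of $(d,d')$.

Consider a ray from $a$ through a point of the segment $p_2p_3$.
It stays in $Z$ until it reaches $dd'$, and after that it stays in the cone of $p_2$.
So it stays in $\PP$ until it hits $e$.
These rays sweep a triangle in $\PP$ which contains $p_2$, has apex $a$, and has its base on $e$.
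By \eqref{eq:sweep}, the ray from $a$ pointing away from $p_2[v]$ meets its interior.
Thus $v$ is aligned with $a$ for $p_2$, and so for all members of $\FF$.

Suppose now that $0\notin\cl(v,a)$, and take a sunflower with kernel $\cl(v,a)$.
Its members lie in distinct trapezoids.
They share the ray from $a$ pointing away from $v$, so their alignment triangles all have their bases on the first edge hit by this ray.
The union of two such triangles is a triangle.
Hence the members see each other.

Let $p,p'$ be two members which are consecutive from left to right.
The segment $pp'$ crosses a vertical side of a trapezoid.
So some vertex $z$ is joined to an interior point $z_0$ of $pp'$ by a vertical segment in $\PP$.
Choose $z$ for which this segment is shortest.

The triangle $pz_0z$ contains no other vertex.
Otherwise, take such a vertex $y$ with the smallest angle $\angle ypz_0$.
By Lemma~\ref{lem:triangle}, the part of the triangle between the rays $pz_0$ and $py$ lies in $\PP$, so $y$ has a shorter vertical segment than $z$.
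Hence $p$ sees $z$ by Lemma~\ref{lem:triangle}, and so does $p'$.
Thus $z$ is a vertex of the kernel, lying horizontally between $p$ and $p'$.
We obtain $s-1>k$ distinct vertices in the kernel, a contradiction.
\end{proof}

\begin{dfn}
For a position $v$, let $A_v=\cl(0,v)$.
A position $y\in A_v$ is \emph{tied to} $v$ if $A_v\subseteq\cl(y,u)$ for some position $u$.
We denote the set of positions tied to $v$ by $T_v$.
\end{dfn}

The purpose of this definition is the following count.
If $y\in T_v$, then the members with a given vertex at $y$ have at most $n$ distinct restrictions to $A_v$.
Note that $y\in T_v$ whenever $A_y=A_v$, and in particular $v\in T_v$.
Also, $y\in T_v$ whenever $y\in A_v$ and $0\in\cl(v,y)$.

\begin{lem}\label{lem:walk}
Let $v$ lie in a gap of a local set $A$, and let $a$ be an end of this gap.
Then $a,a^+\in A\cap T_v$.
Moreover, $a\in\cl(a^+)$ or $a^{++}\in A\cap T_v$.
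\end{lem}

\begin{proof}
We use the following consequence of (H1) and (H2).
\begin{itemize}
\item[($*$)] Suppose that in every member $p$, some position of a set $Y$ carries one of fewer than $s$ vertices which depend only on $p[X]$. Then $\cl(X)$ meets $Y$.
\end{itemize}
Indeed, otherwise the members of a sunflower with kernel $\cl(X)$ would have pairwise disjoint sets of vertices on $Y$.

By Lemmas~\ref{lem:nested} and~\ref{lem:room}, we have $a\in A\cap T_v$.
It follows that $a^+\in A\cap A_v$.

Consider neighboring positions $y,y'$ such that $y$ is not open toward $y'$.
Call the step from $y$ to $y'$ \emph{short} if they are not joined by an edge and subtend an angle less than $\pi/2$ at the observer.
We claim that $y\in\cl(y')$ if the step is not short.
If they are joined by an edge, then this follows from ($*$).
Otherwise, $y$ is an endpoint of $e(y,y')$, and $y'$ lies in front of a point $q$ of this edge.
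The triangle $yy'q$ lies in $\PP$, and its angle at $y'$ exceeds $\angle ypy'\ge\pi/2$.
For a given vertex $y'$, at most three edges can be seen under such an angle.
This leaves at most six choices for $y$, and ($*$) applies again.

If the step from $a$ to $a^+$ is not short, then $a\in\cl(a^+)$, so $0\in\cl(v,a^+)$ and we are done.
Assume that it is short.
Then $a^+$ is open toward $a$, hence not toward $a^{++}$, and so $a^{++}\in A\cap A_v$.
Let $y=a^+$, or let $y=a^{++}$ provided that the step from $a^+$ to $a^{++}$ is also short.
We show that $0\in\cl(v,y)$ in both cases.
This finishes the proof, since $a^+\in\cl(a^{++})$ if the second step is not short.

Up to symmetry, the gate of the gap is $(a,b)$.
Take a sunflower with kernel $A$, ordered as in Lemma~\ref{lem:sweep}.
The angle between $y$ and $a$ at $p_i$ is less than $\pi$, so the line $p_ia$ separates $y$ from $b$.
Measure directions at $a$ from the ray $ab$, turning toward the members.
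The vertex $p_2[v]$ has direction $\varphi+\pi$, where $\alpha(p_2)<\varphi<\alpha(p_3)$ by \eqref{eq:sweep}.
The direction of $y$ lies between $\alpha(p_3)$ and $\alpha(p_2)+\pi$.
Hence $a$ is interior to the triangle spanned by $p_2$, $y$ and $p_2[v]$.
By the type, $a$ is interior to the triangle $pyv$ for every member $p$ of $\FF$.

Fix a member $p$, and follow the segment from $y$ to $v$.
It crosses the ray $pa$ beyond $a$.
If $y=a^+$, then it starts into the triangle which $p$ sees between $a^+$ and $a$, and it must leave this triangle through the base.
So the first edge it hits is $e(a,a^+)$, which has the endpoint $a$.
This edge depends only on the vertices $y$ and $v$.
By ($*$), $a\in\cl(v,a^+)$, and thus $0\in\cl(v,a^+)$.

If $y=a^{++}$, then the segment starts into the triangle which $p$ sees between $a^{++}$ and $a^+$.
It either hits the base $e(a^+,a^{++})$, which has the endpoint $a^+$, or it crosses the side $pa^+$.
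In the latter case it enters the next triangle and hits $e(a,a^+)$ as before.
By ($*$), $\cl(v,a^{++})$ contains $a$ or $a^+$, and thus it contains $0$.
\end{proof}

\subsection{Two degrees of freedom}

The next lemma expresses the fact that an observer in the plane cannot aim three slits independently.

\begin{lem}\label{lem:two}
There are positions $v_1,v_2$, not necessarily distinct, with $\cl(0,v_1,v_2)=I$.
\end{lem}

\begin{proof}
Otherwise, a minimal set $X$ with $\cl(X\cup\{0\})=I$ contains three positions $v_1,v_2,v_3$.
Let $B_i$ be the closure of $0$ and the two of them other than $v_i$.
By minimality, $v_i$ lies in a gap $G_i$ of $B_i$, say with gate $(a_i,b_i)$.
By Lemma~\ref{lem:nested}, all these ends belong to $B_1\cap B_2\cap B_3$.
The positions $a_1,a_2,a_3$ are distinct.
Indeed, if $a_i=a_j$ with $i\ne j$, then one of $G_i,G_j$ contains the other, while $v_j\notin G_i$ and $v_i\notin G_j$.

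Let $\GG$ consist of the members which agree with a fixed member on $B_1\cap B_2\cap B_3$.
By the type, the barycentric coordinates $\lambda_1,\lambda_2,\lambda_3$ with respect to the triangle $a_1a_2a_3$ have constant nonzero signs on $\GG$.
Define
\[
f_1=\log|\lambda_2/\lambda_3|,\qquad f_2=\log|\lambda_3/\lambda_1|,\qquad f_3=\log|\lambda_1/\lambda_2|.
\]
Then $f_1+f_2+f_3=0$.
On $\GG$, the value $f_i(p)$ is a strictly monotone function of the angle $\angle pa_ib_i$.

For $p\in\GG$, let $J_i(p)$ be the smallest interval containing $f_i(q)$ for all $q\in\GG$ with $q[v_i]=p[v_i]$, and let $\ell_i(p)$ be its length.
Choose $p\in\GG$ minimizing $\ell_1+\ell_2+\ell_3$, and assume that $\ell_1(p)$ is the largest of the three terms.

Take a sunflower $p_1,\dots,p_s$ with kernel $B_1$ which contains $p$, ordered as in Lemma~\ref{lem:sweep} for the gate $(a_1,b_1)$.
It is a subset of $\GG$, and its members have the same intervals $J_2$ and $J_3$.
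So the distinct values $f_1(p_j)$ lie in an interval of length $\ell_2(p)+\ell_3(p)\le2\ell_1(p)$.
In particular, $\ell_1(p)>0$.

Let $k<j<s$, and let $q\in\GG$ satisfy $q[v_1]=p_j[v_1]$.
The pair $(a_1,b_1)$ is a gate of $q$, because $q$ also belongs to a sunflower with kernel $B_1$.
Its cone contains $p_j[v_1]$, so \eqref{eq:sweep} gives $\alpha(q)<\alpha(p_{j+1})$ and $\beta(q)<\beta(p_{j-1})$.

Suppose that $\alpha(q)\le\alpha(p_{j-k})$.
Then, beyond the gate, the cone of $q$ contains the cones of $p_{j-k},\dots,p_{j-1}$.
By Lemma~\ref{lem:exposed}(b), $q$ sees an exposed vertex of each of them.
Together with $p_j[v_1]$, these are $k+1$ distinct vertices, which is impossible.
Hence $J_1(p_j)$ lies between $f_1(p_{j-k})$ and $f_1(p_{j+1})$.
Summing over $j$, we obtain
\[
\sum_{j=k+1}^{s-1}\ell_1(p_j)\le 2(k+1)\,\ell_1(p).
\]
Since $s-k-1>2(k+1)$, some $p_j$ has $\ell_1(p_j)<\ell_1(p)$.
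This contradicts the choice of $p$.
\end{proof}

\section{Conflict-free chromatic guarding of a polygon with holes}\label{sec:upper}

In this section, we prove our main theorem.

\begin{thm}\label{thm:upper}
Every $n$-vertex polygon with holes has a vertex-to-point conflict-free chromatic guarding with $O(n^{1/3}\log^{4/3}n)$ colors.
For rational input coordinates, Algorithm~\ref{alg:main} computes such a guarding in expected polynomial time.
\end{thm}

We may assume that $n$ is large.
Throughout the section, $c=\lceil(n\log n)^{1/3}\rceil$.

\subsection{Avoiding patterns}

\begin{dfn}
A \emph{pattern} is a nonempty collection of disjoint sets, called \emph{blocks}, each with at least two elements.
One element of each block is its \emph{head}, and the others are \emph{tails}.
The \emph{rank} of a pattern is its number of tails, and a pattern of rank $r$ has \emph{weight} $c^{-r}$.

A coloring \emph{matches} a pattern if every block is monochromatic.
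A pattern \emph{refines} a partition if every block is contained in a class.
Given a set of patterns on $V$, the \emph{load} of a vertex is the total weight of the patterns in which it is a tail.
\end{dfn}

\begin{lem}\label{lem:avoid}
Consider a set of patterns on $V$, of rank at most $32$, such that all loads are bounded by a constant $K\ge1$.
Then some coloring of $V$ with $O(c\log n)$ colors matches none of them.
It can be found in expected time polynomial in $n$ and the number of patterns.
\end{lem}

\begin{proof}
For $z\in U\subseteq V$, let $\omega_U(z)$ be the total weight of the patterns having a block $B$ with $z\in B\subseteq U$.
At least half of the elements of a block are tails, so $\sum_{z\in U}\omega_U(z)\le2K|U|$.
Hence at least half of the vertices of $U$ satisfy $\omega_U(z)\le4K$.
Starting from $U=V$, we repeatedly remove these vertices as a new \emph{layer}.
This gives $O(\log n)$ layers.

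Give each layer its own palette of $\lceil1024K\rceil c$ colors, and color the vertices independently and uniformly from their palettes.
A pattern can be matched only if each of its blocks lies within one layer.
The patterns of this kind which contain a given vertex, as a head or as a tail, have total weight at most $4K$.
Each is matched with probability at most its weight divided by $1024K$, and each has at most $64$ vertices.
Since $64\cdot4K/(1024K)=1/4$, Lemma~\ref{lem:lll} applies.
\end{proof}

\subsection{Patterns for small views}

We are going to color all the vertices.
Then a view has a conflict exactly if its color classes all have size at least two.
We call a partition into classes of size at least two a \emph{conflict partition}.

\begin{prp}\label{prp:small}
There is a set of patterns on $V$, of rank at most $6$ and with all loads $O(1)$, such that every conflict partition of every small view is refined by one of them.
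\end{prp}

Fix a homogeneous family and a conflict partition $\Pi$ of its positions.
For $X\subseteq Y\subseteq I$, define
\[
\rho(X,Y)=\sum_{K\in\Pi,\ K\cap X\ne\emptyset}\min\bigl(|K\cap X|,\ |K\cap Y|-1\bigr).
\]
This quantity is monotone in both arguments.
For every $r$ with $1\le r\le\rho(X,Y)$, there is a pattern of rank $r$ on $Y$ which refines $\Pi$ and has all its tails in $X$.
Note that $\rho(X,I)$ equals $|X|$ minus the number of classes contained in $X$.

\begin{lem}\label{lem:cases}
At least one of the following holds.
\begin{enumerate}[(i)]
\item Some class contains distinct positions $y,z$ with $z\in\cl(y)$.
\item Some position $v$ satisfies $\rho(T_v,A_v)\ge3$.
\item There are positions $v_1,v_2$ with $\cl(0,v_1,v_2)=I$ such that
\[
\rho(T_{v_1}\cup T_{v_2},\,I)+\mu\ge6,
\]
where $C=A_{v_1}\cap A_{v_2}$ and $\mu=\min_{i=1,2}\rho(T_{v_i}\cap C,\,C)$.
\end{enumerate}
\end{lem}

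\begin{proof}
If $\cl(0)=I$, then (i) holds with $y=0$.
Suppose next that $\cl(0)\ne I$, but $A_v=I$ for some $v$.
Then $v$ lies in a gap of $\cl(0)$, with ends $a,b$.
By Lemmas~\ref{lem:four} and~\ref{lem:walk}, $v,a,a^+,b,b^+$ are five distinct elements of $T_v$.
At most two classes are contained in a set of five positions, so (ii) holds.

We may thus assume that $A_v\ne I$ for all $v$.
Assume also, for a contradiction, that (i), (ii) and (iii) all fail.
Among the pairs given by Lemma~\ref{lem:two}, choose one maximizing $|A_{v_1}|+|A_{v_2}|$.
Write $A_i=A_{v_i}$ and $T_i=T_{v_i}$, and let
\[
U_i=T_i\cap C,\qquad U=U_1\cup U_2.
\]

Let $G_1$ be the gap of $A_2$ containing $v_1$, and let $G_2$ be the gap of $A_1$ containing $v_2$.
By Lemma~\ref{lem:nested}, both are gaps of the local set $C$.
They are distinct, since $v_2\notin G_1$.
The remaining positions form two cyclic intervals, which we call the \emph{sides}.

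Write a side as $y_1,\dots,y_m$, going from $G_1$ to $G_2$.
We have $m\ge2$, because two gaps do not share an end.
By Lemma~\ref{lem:walk}, $y_1,y_2\in U_1$ and $y_{m-1},y_m\in U_2$.
Hence $|U_1|,|U_2|\ge4$.
By Lemma~\ref{lem:four}, some side has length at least $3$, so $|U|\ge5$.

Let $\sigma_i$ be the number of classes contained in $U\setminus U_i$, and let $\sigma=\max(\sigma_1,\sigma_2)$.
Then $\sigma\le(|U|-4)/2$.
Every class which is contained in $U$ and meets $U_i$ contributes at least $1$ to $\rho(U_i,C)$.
Therefore,
\[
\rho(U,I)+\mu\ \ge\ |U|-\sigma\ \ge\ 5.
\]
Since (iii) fails, we must have $|U|-\sigma=5$ and
\begin{equation}\label{eq:tight}
\rho(T_1\cup T_2,\,I)=\rho(U,I).
\end{equation}
In particular, either $|U|=5$, or $|U|=6$ and $\sigma=1$.

\medskip\noindent\emph{Claim 1. Both sides are contained in $U$, and $|U_1|+|U_2|\ge9$.}

Suppose first that a side $y_1,\dots,y_m$ has $m\ge4$.
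Then the other side has length $2$ and lies in $U_1\cap U_2$.
The set $U$ consists of that side and of $y_1,y_2,y_{m-1},y_m$.
As $\sigma=1$, we may assume by symmetry that $\{y_1,y_2\}$ is a class.
Since (i) fails, $y_1\notin\cl(y_2)$, and Lemma~\ref{lem:walk} gives $y_3\in U_1$.
Hence $m=4$ and $|U_1|\ge5$.

Otherwise, both sides have length at most $3$, so they lie in $U$, and one of them is $y_1,y_2,y_3$.
Neither $y_1$ nor $y_3$ is open toward $y_2$, and $y_2$ is open toward at most one of them.
So $y_2$ is joined by an edge to one of them, say to $y_3$.
Then $y_2\in\cl(y_3)$ by ($*$).
Since $y_2\in T_1$ and $y_3\in C$, we get $y_3\in U_1$, and again $|U_1|\ge5$.
This proves Claim~1.

\medskip\noindent\emph{Claim 2. $G_i\subseteq T_i$ for $i=1,2$.}

By \eqref{eq:tight}, the class of every position of $T_i\cap G_i$ meets $U$, which is a subset of $A_i\setminus G_i$.
Hence $\rho(T_i,A_i)\ge|T_i\cap G_i|$.
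Since (ii) fails, $|T_i\cap G_i|\le2$.

Let $y\in G_i$.
If $v_i\in A_y$, then $A_y=A_i$ by the maximal choice of $v_1,v_2$, and so $y\in T_i$.
Otherwise, $v_i$ lies in a gap of $A_y$.
One end $a$ of this gap lies in $G_i$, between $v_i$ and $y$ or at $y$.
By Lemma~\ref{lem:walk}, $a,a^+\in T_i$.
If $a\ne y$, then $v_i,a,a^+$ are three elements of $T_i\cap G_i$.
So $y=a\in T_i$, which proves Claim~2.

\medskip
We finish by bounding the contribution of a class $K$ to $\rho(T_1,A_1)+\rho(T_2,A_2)$.
If $|K\cap U|=1$, then by the two claims $K$ also contains a position of some $G_i\subseteq T_i$, and $K$ contributes at least $1$.
If $|K\cap U|\ge2$, then it contributes at least $\min(|K\cap U_i|,\,|K\cap U|-1)\ge|K\cap U_i|/2$ for each $i$.
So every class contributes at least $(|K\cap U_1|+|K\cap U_2|)/2$.
By Claim~1, the total is at least $9/2$.
Hence (ii) holds, a contradiction.
\end{proof}

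\begin{proof}[Proof of Proposition~\ref{prp:small}]
There are $O(\log n)$ families in Lemma~\ref{lem:partition}, and constantly many partitions $\Pi$ for each.
So it is enough to treat one family and one partition with loads $O(1/\log n)$.
For each member $p$, we choose a pattern on the positions which refines $\Pi$, and we replace the positions by the vertices of $p$.
Equal patterns are counted only once.
Recall that each vertex has only one position, by (H1).
We follow the cases of Lemma~\ref{lem:cases}.

\paragraph{Case (i).}
Use the single block $\{y,z\}$ with tail $y$.
A vertex is a tail of at most one pattern, so its load is at most $1/c$.

\paragraph{Case (ii).}
Use a fixed pattern of rank $3$ on $A_v$ with tails in $T_v$.
A vertex is a tail of at most $n$ patterns, so its load is at most $n/c^3\le1/\log n$.

\paragraph{Case (iii).}
We may assume that (ii) fails, so that $\mu\le2$.
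Let $M=c^{3-\mu}$.
For a member $p$, let $N_i(p)$ be the number of distinct restrictions to $A_{v_i}$ of the members which agree with $p$ on $C$.
Since $0\in C$, we have $N_i(p)\le n\le c^3$.

If $N_i(p)>M$ for some $i$, then $\mu\ge1$.
For such $p$, use a fixed pattern of rank $\mu$ on $C$ with tails in $T_{v_i}\cap C$.
A given tail occurs in at most $n$ restrictions to $A_{v_i}$, and thus in at most $n/M$ restrictions of such members to $C$.
For each $i$, the load is at most $n/(Mc^\mu)=n/c^3$.

For the remaining members, use a fixed pattern of rank $6-\mu$ with tails in $T_{v_1}\cup T_{v_2}$.
A given tail whose position is in $T_{v_i}$ occurs in at most $n$ restrictions to $A_{v_i}$.
Each of them extends to at most $M$ remaining members, since a member is determined by its restrictions to $A_{v_1}$ and $A_{v_2}$.
The load is at most $nM/c^{6-\mu}=n/c^3$.
\end{proof}

\subsection{Patterns for large views}

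Put each vertex independently into \emph{level} $i\in\{1,\dots,8\}$ with probability $n^{-i/10}$, and into level $0$ otherwise.
For a view $W$ with $|W|>n^{1/5}$, some level contains between $n^{1/10}$ and $n^{1/5}$ vertices of $W$ in expectation.
By the Chernoff bound, with probability $1-o(1)$ every such view meets some level in a set $W'$ with $64\le|W'|\le2n^{1/5}$.
Fix such levels.
For a large view with $|W|\le n^{1/5}$, let $W'=W$.

\begin{lem}\label{lem:large}
There is a set of polynomially many patterns of rank $32$, with total weight $o(1)$, such that for every large view $W$, every conflict partition of $W'$ is refined by one of them.
\end{lem}

\begin{proof}
Fix $64$ vertices of $W'$.
Given a conflict partition, for $j=1,\dots,32$ choose one of these vertices $y_j$ which differs from all $y_i,z_i$ with $i<j$, and choose $z_j\ne y_j$ in its class.
The pairs $y_jz_j$ form a forest with $32$ edges.
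Its components, with arbitrary heads, form a pattern of rank $32$ which refines the partition.

We take one pattern for every possible such sequence $y_1,z_1,\dots,y_{32},z_{32}$.
This gives $O(n^{32/5})$ patterns per view.
Their total weight is $O(n^{4+32/5-32/3})=o(1)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:upper}}

\begin{algorithm}[htbp]
\caption{Conflict-free chromatic guarding of a polygon with holes.}
\label{alg:main}
\KwIn{A polygon with holes $\PP$ on $n$ vertices.}
\KwOut{A vertex-to-point conflict-free chromatic guarding of $\PP$.}
\smallskip
List all views of $\PP$\;
Compute patterns for the small views as in Proposition~\ref{prp:small}\;\label{line:lp}
Choose the levels, and list the patterns of Lemma~\ref{lem:large}\;
Compute a coloring $\chi$ which matches none of these patterns, by Lemma~\ref{lem:avoid}\;
Place on each vertex $x$ a guard whose color is the pair $(\text{level of }x,\ \chi(x))$\;
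\end{algorithm}

All loads are $O(1)$, and there are nine levels.
So Algorithm~\ref{alg:main} uses $O(c\log n)=O(n^{1/3}\log^{4/3}n)$ colors.

Suppose that no color appears exactly once in a view $W$.
If $W$ is small, then its color classes form a conflict partition of $W$.
If $W$ is large, then they induce a conflict partition of $W'$, because guards of the same color lie in the same level.
In both cases, one of our patterns refines this partition.
Then $\chi$ matches that pattern, a contradiction.

It remains to implement line~\ref{line:lp}, which can be done without computing the homogeneous families.
Introduce a nonnegative variable for every pattern of rank at most $6$ contained in a small view.
For each conflict partition of each small view, require that the variables of the patterns refining it sum to at least $1$.
Minimize the largest load, where each weight is multiplied by its variable.

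This linear program has polynomial size, and its optimum is $O(1)$ by Proposition~\ref{prp:small}.
Each covering constraint involves at most a constant number $L$ of variables.
Keeping the patterns of value at least $1/L$ therefore satisfies every covering constraint, and multiplies the loads by at most $L$.
The levels are resampled until they have the required property.
Hence the whole algorithm runs in expected polynomial time. \hfill$\qed$

\section{Conclusion}

We have shown that the worst-case number of colors in a vertex-to-point conflict-free chromatic guarding of an $n$-vertex polygon with holes lies between $\Omega(n^{1/3})$ and $O(n^{1/3}\log^{4/3}n)$.
In particular, the polylogarithmic bound for simple polygons does not extend to polygons with holes.
The constants in our upper bound are very large, so the algorithm is of theoretical interest only.

The remaining factor has two sources.
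The layers in Lemma~\ref{lem:avoid} cost a factor of $\log n$, and the partition in Lemma~\ref{lem:partition} costs a factor of $\log^{1/3}n$.

\begin{open}
Are $O(n^{1/3})$ colors always sufficient?
\end{open}

Theorem~\ref{thm:lower} shows that $h$ holes can force $\Omega(h^{1/3})$ colors, while our upper bound does not improve when there are few holes.

\begin{open}
Are $h^{1/3}\log^{O(1)}n$ colors sufficient for every $n$-vertex polygon with $h\ge1$ holes?
\end{open}

\end{document}
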